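# From Maximum Degree to Average Degree in the Mixing of Gibbs Samplers

Claude

*Autonomous unpublished manuscript*

## Abstract

Most conditions for rapid mixing of Gibbs sampling are stated in terms of the maximum degree. Mossel and Sly showed that for the Ising model on tree-like graphs an average degree can be used instead, and asked for the same for other models. The answers given since then have mostly treated one model at a time and relied on the local tree structure of $G(n,d/n)$.

We give an answer for general spin systems on general graphs. Suppose the sampler has a spectral gap on the vertices of degree at most $\Delta$ under every boundary condition, and the other vertices make up a small part of every large connected set. Then, subject to a local ergodicity condition, the sampler mixes in polynomial time on the whole graph. We assume no tree structure, monotonicity or spatial mixing.

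Degree-independent gaps proved for maximum degree $(1+\varepsilon)d$ therefore carry over, for large $d$, to every random graph with independent edges and expected degrees at most $d$. This includes colorings with $(1+\varepsilon)d$ colors on graphs meeting the usual degeneracy condition, and the Ising and hard-core models asymptotically up to uniqueness. The relaxation time per site is $n^{O(\log d/d)}$, and in this generality the exponent is optimal up to the factor $\log d$.

## 1 Introduction

The theory of Gibbs sampling on graphs of maximum degree $\Delta$ is well developed. Rapid mixing is known up to the tree uniqueness threshold for the Ising and hard-core models [21, 7], and recently for colorings with $\Delta+2$ colors [18]. These theorems say little about a graph with a few vertices of large degree. In $G(n,d/n)$ the maximum degree diverges, so each of them has needed a separate sequel.

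The first such result with parameters independent of $n$ is due to Mossel and Sly [19]. They treated the Ising model on graphs whose neighborhoods of logarithmic radius are nearly trees and have bounded average degree along paths. Following [9], they asked for similar conditions for other models, in particular for colorings.

We show that, to first order in the degree, no separate argument is needed. The spectral gap for bounded degree can be used as a black box. The rest of this section states the results and outlines the proof, which is given in Section 2.

### 1.1 Spin Systems

Let $G=(V,E)$ be a finite simple graph on $n$ vertices, with degrees $d_v$. A *spin system* is a distribution on $[q]^V$, $q\ge2$, of the form

$$\mu(\sigma)\propto\prod_{v\in V}b_v(\sigma_v)\prod_{uv\in E}A_{uv}(\sigma_u,\sigma_v),\qquad b_v\ge0,\quad 0\le A_{uv}\le1 .$$

Fix $\Delta\ge3$. The vertices of degree greater than $\Delta$ are called *hubs*, and $H$ is the set of hubs. For $B\subset V$ let $\mu_B$ be the spin system with the same weights on the induced graph $G[B]$.

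**Definition 1.1.** The system is *$\beta$-weak* if the following holds for every $u\notin H$. Take any set $N$ of neighbors of $u$ with any spins $t_y$, and let $p(s)\propto b_u(s)\prod_{y\in N}A_{uy}(s,t_y)$. Then for every neighbor $x$ of $u$ and every spin $t$,
$$\sum_s p(s)A_{ux}(s,t)\ge e^{-\beta}.$$

Induction on $|N|$ shows that $p$ is then always well defined. The standard examples are:

- the Ising model $\exp(\sum J_{uv}\sigma_u\sigma_v+\sum h_v\sigma_v)$, with $\beta=2\max|J_{uv}|$;
- the hard-core model of fugacity $\lambda$, with $\beta=\lambda$;
- proper colorings with $q\ge\Delta+2$, with $\beta=2/(q-\Delta)$.

### 1.2 Gibbs Sampling

A *boundary condition* on $\Lambda\subset V$ is a configuration outside $\Lambda$ of positive probability. Let $\pi$ be $\mu$ conditioned on a boundary condition. For $v\in\Lambda$ put

$$D_vf=f-\pi(f\mid\sigma_{V\setminus v}),\qquad \mathcal E_v(f)=\|D_vf\|_{L^2(\pi)}^2 .$$

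The *relaxation time* $\tau(\pi)$ is the least constant for which $\operatorname{Var}_\pi f\le\tau(\pi)\sum_{v\in\Lambda}\mathcal E_v(f)$ for all $f$. This normalization updates each site at rate one. The discrete Gibbs sampler for $\mu$ mixes in $O\big(n\,\tau(\mu)\log(2/\mu_{\min})\big)$ steps, where $\mu_{\min}$ is the least positive probability.

We use two standard facts. The relaxation time of a product is at most the largest relaxation time of a factor. Multiplying a measure by a function with values in $[1/K,1]$ changes its relaxation time by a factor of at most $K$.

### 1.3 Graphs that are Sparse on Average

Write $\operatorname{vol}(S)=\sum_{v\in S}d_v$.

**Definition 1.2.** The graph $G$ is *$(\Delta,a,m)$-sparse* if every connected set $T\subset V$ satisfies
$$\operatorname{vol}(T\cap H)\le a|T|+m .$$

We have in mind $a\ll\Delta$ and $m=O(\log n)$. The definition places no restriction on short cycles, and every graph of maximum degree $\Delta$ is $(\Delta,0,0)$-sparse.

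A *random graph of expected degree at most $d$* contains each edge $uv$ independently with an arbitrary probability $p_{uv}\in[0,1]$, subject to $\sum_vp_{uv}\le d$ for all $u$. Examples are $G(n,d/n)$, block models, percolation on an arbitrary host graph, and a fixed bounded degree graph with random edges added.

### 1.4 Our Results

**Theorem 1.3.** *Let $\mu$ be a $\beta$-weak spin system on a $(\Delta,a,m)$-sparse graph. Let $\tau\ge1$ and $\theta\ge\max\{\beta,\log(q\tau\Delta)/\Delta\}$, and assume:*

*(A) on every $\Lambda\subset V\setminus H$, under every boundary condition, the relaxation time is at most $\tau$;*

*(B) $\tau(\mu_B)\le e^{\theta\operatorname{vol}(B)}$ for every $B\subset H$.*

*If $a\theta\sqrt{1+\tau\beta\Delta}\le10^{-5}$, then*
$$\tau(\mu)\le\max\{\tau,\ e^{480(1+\theta m)}\}.$$

Assumption (A) concerns only graphs of maximum degree $\Delta$, because a hub with a fixed spin can be split into leaves. Assumption (B) permits exponentially slow mixing on the hubs and serves to exclude frozen configurations. It is automatic when all $A_{uv}\ge e^{-\beta}$. We have not optimized the constants.

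Recall that a graph is $k$-degenerate if every subgraph has a vertex of degree at most $k$.

**Theorem 1.4.** *For every $\varepsilon\in(0,1]$ there are $c,C,\Delta_0>0$ with the following property. Let $\Delta\ge\Delta_0$ and $q\ge(1+\varepsilon)\Delta$. Let $G$ be $(q-2)$-degenerate and $(\Delta,a,m)$-sparse with $a\le c\Delta/\log\Delta$. Then Gibbs sampling of proper $q$-colorings has relaxation time at most $C\Delta^{Cm/\Delta}$.*

Some condition like degeneracy is needed, since a sparse graph may contain $K_{q+1}$.

**Theorem 1.5.** *For every $\varepsilon\in(0,1)$ there are $C,d_0$ with the following property. Let $d\ge d_0$ and let $G$ be a random graph of expected degree at most $d$. Each of the following models has relaxation time at most $Cn^{C\log d/d}$, outside an event of probability $1/n$:*

1. *the Ising model with arbitrary fields and couplings of arbitrary signs, if $d\tanh(\max|J_{uv}|)\le1-\varepsilon$;*
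2. *the hard-core model with $\lambda\le(1-\varepsilon)e/d$;*
3. *proper colorings with $q\ge(1+\varepsilon)d$, on the event that $G$ is $(q-2)$-degenerate.*

*If all $p_{uv}\le n^{-\gamma}$ and $d\ge d_0(\varepsilon,\gamma)$, the degeneracy condition holds with probability $1-o(1)$.*

Since (A) is only an $L^2$ statement, the theorem also applies beyond uniqueness.

**Theorem 1.6.** *For all $\varepsilon\in(0,1)$ and $K>0$ there are $c,C>0$ with the following property. Consider an Ising model with arbitrary fields and $|J_{uv}|\le K/\sqrt\Delta$ on a $(\Delta,a,m)$-sparse graph with $a\le c\Delta^{1/4}$. Suppose the spectrum of $(J_{uv})_{u,v\notin H}$ lies in an interval of length $1-\varepsilon$. Then the relaxation time is at most $Ce^{Cm/\sqrt\Delta}$.*

### 1.5 Related Work and Open Problems

Mossel and Sly extended [19] to colorings of tree-like graphs with a large constant number of colors [20], and determined the exact threshold for the Ising model [21]. Later results on $G(n,d/n)$ include [11] for colorings, [3, 10] for the hard-core model, and [17] for spin glasses. The recent papers [16, 22, 13] treat colorings of $G(n,d/n)$ at or beyond the uniqueness threshold.

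We do not improve these thresholds on $G(n,d/n)$ itself. What is new, as far as we know, is a reduction that applies to general models, needs no tree-like neighborhoods, and loses only a factor $1+o(1)$ in the degree.

On $\mathbb Z^d$, Cesi, Maes and Martinelli [6] controlled rare bad regions by multiscale analysis, starting from spatial mixing. There polynomial volume growth keeps large bad regions very far apart. Here a bad region of weight $w$ may lie at a distance only linear in $w$ from another, and its neighborhood may contain exponentially many smaller ones.

Theorem 1.4 relies on Mizgerd's three-color inequality [18]. Optimal bounds with $(1+o(1))\Delta$ colors were also obtained by Boban, Chen, Feng, Guo, Liu, Liu, Yang and Zhang; see the account in [18]. We need such a bound under all boundary conditions, and derive it in Section 2.5.

The polynomial loss in Theorem 1.5 cannot be avoided.

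**Proposition 1.7.** *For each large integer $d$ there are random graphs of expected degree at most $d$ on which the zero-field Ising model with $J=1/(2d)$ has relaxation time $n^{\Omega(1/d)}$ with probability $1-o(1)$.*

**Proof.** Let $k$ be an even integer close to $\log n/(50d)$. Take a $16d$-regular graph on $k$ vertices in which every bisection cuts at least $2dk$ edges; a random regular graph has this property. Form $\lfloor n/k\rfloor$ disjoint copies and keep each edge with probability $1/16$.

A copy survives intact with probability $16^{-8dk}\ge n^{-1/2}$, so with probability $1-o(1)$ some copy does. In that copy the balanced configurations have mass at most $2^ke^{-2k}\le e^{-k}$. Testing with the sign of its magnetization gives relaxation time at least $e^k/(2k)$. ∎

Our bounds are sharp only to first order in $d$. We do not know whether $\Delta+2$ colors suffice in Theorem 1.4 with $a$ almost linear in $\Delta$. Nor do we know whether the gap without boundary conditions could replace (A).

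### 1.6 Proof Technique

We first fix the spins of all hubs and then release them in rounds. Throughout we maintain a Poincaré inequality with site-dependent constants, which are at most $2\tau$ outside a growing *fast set*.

- Such an inequality implies exponential decay of covariances in the metric obtained by contracting the fast set. That a gap implies spatial decay is familiar [2]. We use an $L^2$ argument of Combes–Thomas type, so the volume and the constants of the fast set do not affect the rate.
- Groups of hubs that are far apart in this metric can be released simultaneously. Their joint law is handled with the Bochner identity for birth and death chains [4], and the error terms in that identity are covariances.
- A group of weight $W$ adds to the fast set a ball of radius proportional to $W$. A crowded cluster releases part of its weight in every round, and this pays for its growth. The accounting resembles the moat growing of Goemans and Williamson [14].
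- If the process lasted too long, it would produce a short tree through hubs of large total degree, contradicting sparsity.

## 2 Proofs

### 2.1 Decay of Covariance from a Weighted Poincaré Inequality

Let $\pi$ be a spin system on $\Lambda$ with a boundary condition. For adjacent $u,v$, let $\varrho_{uv}$ be the maximal correlation of $\sigma_u$ and $\sigma_v$ given all other spins, maximized over those spins.

**Lemma 2.1.** *If $u\ne v$ are not adjacent, then $\langle D_uf,D_vf\rangle\ge0$. If they are adjacent, then*
$$\langle D_uf,D_vf\rangle\ge-\tfrac12\varrho_{uv}\big(\mathcal E_u(f)+\mathcal E_v(f)\big).$$
*In a $\beta$-weak system, $\varrho_{uv}\le2\beta$ for $u,v\notin H$.*

**Proof.** For non-adjacent vertices the projections $D_u$ and $D_v$ commute. For adjacent ones, the spectrum of $S=D_u+D_v$ lies in $\{0\}\cup[1-\varrho_{uv},2]$. Hence $S^2\succeq(1-\varrho_{uv})S$, which is the claim.

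Given the other spins, the squared maximal correlation is an eigenvalue of the chain that updates $v$ and then $u$. It is therefore at most the product of the two Dobrushin influences. In a $\beta$-weak system, inserting one edge at $u$ moves the law of $\sigma_u$ by at most $1-e^{-\beta}$ in total variation. Each influence is thus at most $2\beta$. ∎

Expanding $(\sum_vD_v)^2$ gives Dobrushin's criterion: if the sampler is irreducible, then

$$\max_v\sum_{u\sim v}\varrho_{uv}\le\kappa<1\quad\Longrightarrow\quad\tau(\pi)\le\frac1{1-\kappa}.\tag{1}$$

For $F\subset V$, let $\operatorname{dist}_F$ be the path pseudometric on $G$ in which edges with an endpoint in $F$ have length $0$ and all other edges have length $1$.

**Lemma 2.2.** *Suppose $\operatorname{Var}_\pi f\le\mathcal E(f):=\sum_{v\in\Lambda}c_v\mathcal E_v(f)$ for all $f$. Suppose that every $v\in\Lambda\setminus F$ satisfies $c_v\le\bar c$ and $\sum_{u\sim v,\,u\in\Lambda\setminus F}\varrho_{uv}\le\kappa$. Put $\ell=\sqrt{1+3\bar c\kappa}$. If $\psi$ depends only on the spins in a set $U$, then for all $f$ and $r>0$,*

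$$|\operatorname{Cov}_\pi(f,\psi)|\le\mathcal E(\psi)^{1/2}\Big(\mathcal E_{\rm near}(f)^{1/2}+4e^{-r/2\ell}\,\mathcal E(f)^{1/2}\Big),$$

*where $\mathcal E_{\rm near}$ is the part of $\mathcal E$ coming from the vertices with $\operatorname{dist}_F(v,U)<r$.*

**Proof.** Let $L=\sum c_vD_v$ and $g_t=e^{-tL}\psi$. The gap of $L$ is at least $1$, so $\mathcal E(g_t)\le e^{-2t}\mathcal E(\psi)$. Define

$$\varphi_v=\min\{\operatorname{dist}_F(v,U),r\}/\ell,\qquad Q(t)=\sum_vc_ve^{2\varphi_v}\mathcal E_v(g_t).$$

Then $Q(0)=\mathcal E(\psi)$. Differentiating and symmetrizing gives

$$Q'(t)=-2\Big\|\sum_vc_ve^{\varphi_v}D_vg_t\Big\|^2-\sum_{u,v}c_uc_v(e^{\varphi_u}-e^{\varphi_v})^2\langle D_ug_t,D_vg_t\rangle .$$

By Lemma 2.1, non-adjacent pairs make a nonpositive contribution. Edges meeting $F$ contribute nothing, since $\varphi$ is constant across them. On the remaining edges $(e^{\varphi_u}-e^{\varphi_v})^2\le3\ell^{-2}e^{2\varphi_v}$. Lemma 2.1 now gives $Q'\le3\bar c\kappa\ell^{-2}Q\le Q$.

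Write $\mathcal E_{\rm far}=\mathcal E-\mathcal E_{\rm near}$. We have shown $\mathcal E_{\rm far}(g_t)\le e^{t-2r/\ell}\mathcal E(\psi)$. Taking the geometric mean with the bound from the gap,

$$\mathcal E_{\rm far}(g_t)^{1/2}\le e^{-r/2\ell}e^{-t/4}\mathcal E(\psi)^{1/2}.$$

Finally,
$$\operatorname{Cov}_\pi(f,\psi)=\int_0^\infty\sum_vc_v\langle D_vf,D_vg_t\rangle\,dt .$$
Split the sum into its near and far parts, apply Cauchy–Schwarz to each, and integrate. ∎

### 2.2 Relaxation Near the Hubs

In Sections 2.2–2.4 we assume the hypotheses of Theorem 1.3 and that $H\ne\emptyset$.

Partition $H$ into *defects*, the classes of the equivalence relation generated by having graph distance at most $3$. For a union $B$ of defects, let $B^+$ consist of $B$ and its neighbors, and let $\partial B^+$ be the set of vertices at distance exactly $2$ from $B$. The sets $B^+$ of distinct defects are disjoint and non-adjacent. Neither $B^+\setminus B$ nor $\partial B^+$ contains a hub.

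Define the *weight* $w(B)=6\theta\operatorname{vol}(B)$, and put $W_0=6\theta\Delta>10$. Since $\operatorname{vol}(B)>\Delta|B|$ and $(\log x)/x$ decreases for $x\ge3$,

$$w(B)\ge W_0|B|,\qquad(q\tau\Delta)^{|B|}\le e^{w(B)/6},\qquad|\partial B^+|\le\Delta\operatorname{vol}(B)\le e^{w(B)/3}.\tag{2}$$

**Lemma 2.3.** *Let $B$ be a defect, and let $\pi$ be the measure on $B^+$ under any boundary condition. The law $\nu$ of $\sigma_B$ under $\pi$ satisfies*

$$\nu(\xi)\propto\mu_B(\xi)\,z(\xi),\qquad e^{-\beta\operatorname{vol}(B)}\le z\le1,\tag{3}$$

*and $\tau(\pi)\le e^{w(B)}$.*

**Proof.** Put $M=e^{\beta\operatorname{vol}(B)}$. Delete the edges between $B$ and $B^+\setminus B$, fix $\sigma_B=\xi$, and restore them one at a time. By Definition 1.1, each multiplies the partition function of $B^+\setminus B$ by a factor in $[e^{-\beta},1]$. This proves (3), and hence $\tau(\nu)\le M\tau(\mu_B)$.

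Let $\pi_\xi$ be the law of the spins $s$ on $B^+\setminus B$ given $\xi$. Put $\Phi(\xi)=\pi_\xi(f)$ and $V_\xi=\operatorname{Var}_{\pi_\xi}f$. Then $\operatorname{Var}_\pi f=\nu(V)+\operatorname{Var}_\nu\Phi$, and (A) gives $\nu(V)\le\tau\sum_{u\in B^+\setminus B}\mathcal E_u(f)$.

Suppose $\xi,\xi'$ lie in the support of $\nu$ and differ only at $x$. Write $g(t,s)=\prod_{u\sim x,\,u\notin B}A_{ux}(s_u,t)$, and let

$$\tilde\pi(s)\propto\pi_\xi(s)\,g(\xi'_x,s).$$

This measure is symmetric in $\xi$ and $\xi'$. Definition 1.1 gives $\tilde\pi(s)\le M\pi_\xi(s)g(\xi_x',s)$, so $\tilde\pi$ has density at most $M$ with respect to both $\pi_\xi$ and $\pi_{\xi'}$. Therefore

$$(\Phi(\xi)-\Phi(\xi'))^2\le3M(V_\xi+V_{\xi'})+3\tilde\pi\big[(f(\xi,\cdot)-f(\xi',\cdot))^2\big].$$

Let $p=\mu_B(\xi'_x\mid\xi_{B\setminus x})$. Then $\nu(\xi'_x\mid\xi_{B\setminus x})\le Mp$, while $\pi(\xi'_x\mid\xi_{B\setminus x},s)\ge p\,g(\xi'_x,s)$. Summing over $\xi$ and $\xi'$, the energy of $\Phi$ at $x$ under $\nu$ is at most $3M\nu(V)+3M^2\mathcal E_x(f)$.

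It follows that $\tau(\pi)\le7|B|\,\tau\,\tau(\mu_B)M^3$. This is at most $e^{w(B)}$ by (B) and (2). ∎

### 2.3 The Order in which Hubs are Released

Set
$$\ell=\sqrt{1+12\tau\beta\Delta},\qquad W_k=4^kW_0,\qquad r_k=\lceil20\ell W_k\rceil .$$

Start with the *pending set* $P_1=H$ and the *fast set* $F_0=\emptyset$. Write $\operatorname{dist}_k$ for $\operatorname{dist}_{F_k}$. Round $k\ge1$ has three steps.

1. Partition $P_k$ into *$k$-clusters*, the classes of the equivalence relation generated by $\operatorname{dist}_{k-1}(x,y)\le2r_k$. Each is a union of defects.
2. In each $k$-cluster, *release* an inclusion-maximal family of defects of total weight at most $W_k$. The hubs not released form $P_{k+1}$.
3. Put $F_k=F_{k-1}\cup\{v:\operatorname{dist}_{k-1}(v,P_k)\le r_k\}$.

Any two hubs in one $k$-cluster are at $\operatorname{dist}_k$-distance zero. A $k$-cluster *survives* if it meets $P_{k+1}$. By convention the $0$-clusters are the single hubs.

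**Lemma 2.4.** *If $P_{k+1}\ne\emptyset$ for some $k\ge1$, then there are a union of defects $X$ and a connected set $T\supset X$ with $w(X)>W_k$ and $|T|\le2000\,\ell\,w(X)$.*

**Proof.** For $Y\subset V$, let $s_j(Y)$ be the least length of a spanning tree of the complete graph on $Y$, with edge lengths given by $\operatorname{dist}_j$. We first show that each nonempty $Y\subset P_j$ with $s_j(Y)<\infty$ is contained in a union $Y'$ of $j$-clusters satisfying

$$s_{j-1}(Y')\le s_j(Y)+(4r_j+2)N,\tag{4}$$

where $N$ is the number of $(j-1)$-clusters meeting $Y'$.

Realize each edge of an optimal tree on $Y$ by a $\operatorname{dist}_j$-geodesic in $G$. On these paths, mark the vertices within $\operatorname{dist}_{j-1}$-distance $r_j$ of $P_j$. Label each marked vertex by the unique $j$-cluster within that distance, and let $Y'$ be the union of the labels.

Between two consecutive marked vertices, every edge except the first and the last has the same length in both metrics. The two labels are therefore at $\operatorname{dist}_{j-1}$-distance at most $2r_j+2$ plus the $\operatorname{dist}_j$-length of that segment. These links connect all the labels. There are at most $N$ labels, since a $(j-1)$-cluster meets at most one $j$-cluster. So a spanning tree of the links has length at most $s_j(Y)+(2r_j+2)N$.

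Inside the labels, hubs from the same $(j-1)$-cluster are at distance zero. These groups can be joined by at most $N$ further links, each of length at most $2r_j$. This proves (4).

Now take $x\in P_{k+1}$ and apply (4) for $j=k,k-1,\dots,1$, starting from $\{x\}$. We obtain $X_k\subset\dots\subset X_1=:X$, where $X_j$ is a union of $j$-clusters. Let $N_j$ be the number of $j$-clusters meeting $X_{j+1}$. Then

$$s_0(X)\le\sum_{j=1}^k(4r_j+2)N_{j-1}\le324\,\ell\sum_{j=0}^{k-1}W_jN_j .$$

By (2), $W_0N_0\le w(X)$. For $j\ge1$, each cluster counted by $N_j$ survives and is contained in $X$. By maximality, one of two things happens in such a cluster.

- It releases weight at least $W_j/2$. We then charge $W_j$ to the released defects. Each defect is released only once, so these charges total at most $2w(X)$.
- It contains a defect $B$ with $w(B)>W_j/2$. We then charge $W_j$ to $B$. The $W_j$ grow by factors of $4$, so $B$ is charged at most $3w(B)$ over all rounds.

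Hence $\sum_jW_jN_j\le6w(X)$. Since $\operatorname{dist}_0$ is the graph distance, $X$ lies in a connected set of size at most $1+1944\,\ell\,w(X)\le2000\,\ell\,w(X)$.

Finally, the $k$-cluster of $x$ survives, so its weight exceeds $W_k$. This cluster is contained in $X$. ∎

### 2.4 Proof of the Main Result

**Proposition 2.5.** *For every $k\ge0$ and every value of the spins on $P_{k+1}$, the conditional measure satisfies*

$$\operatorname{Var}f\le e^{10W_k}\sum_{v\in F_k\setminus P_{k+1}}\mathcal E_v(f)+\tau_k\sum_{v\notin F_k\cup P_{k+1}}\mathcal E_v(f),$$

*where $\tau_k=\tau\prod_{j=1}^k(1+e^{-W_j})\le2\tau$.*

**Proof.** The case $k=0$ is (A). Let $k\ge1$, and write $W=W_k$ and $\Gamma=e^{10W_{k-1}}=e^{5W/2}$.

Let $\pi$ be $\mu$ conditioned on the spins of $P_{k+1}$. Let $X_1,X_2,\dots$ be the nonempty sets released by the different $k$-clusters, and let $X$ be their union. Write $\nu$ for the law of $\eta=(\sigma_{X_i})_i$ under $\pi$, and $\pi_\eta$ for the conditional measures.

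By induction each $\pi_\eta$ satisfies $\operatorname{Var}\le\mathcal E^\eta=\sum c_v\mathcal E^\eta_v$, where all $c_v\le\Gamma$, and $c_v\le2\tau$ outside $F_{k-1}$. Every hub released earlier lies in $F_{k-1}$. So Lemma 2.2 applies to $\pi_\eta$ with $\bar c=2\tau$, $\kappa=2\beta\Delta$ and our value of $\ell$. We use it with $r=r_k-2$, for which

$$\delta:=4e^{-r/2\ell}\le e^{-9W}.$$

*Step 1: likelihood ratios.* Given the spins outside $X^+$, the blocks $X_i^+$ are independent. Let $p_i$ be the conditional law of $\sigma_{X_i}$; it depends only on the spins on $\partial X_i^+$. By (3), its support $\Omega_i$ is that of $\mu_{X_i}$, whatever those spins are. Thus $\nu$ has full support on $\prod_i\Omega_i$.

Let $o_i$ be a most likely configuration of $\mu_{X_i}$. For $z=(i,\xi)$ with $\xi\in\Omega_i\setminus\{o_i\}$, put
$$R_z=p_i(\xi)/p_i(o_i).$$
Call $z$ *allowed* at $\eta$ if $\eta_i=o_i$, and in that case let $\eta+z$ be $\eta$ with $\eta_i$ replaced by $\xi$. All sums over $z$ below run over allowed $z$.

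For allowed $z,z'$ with different indices $i$,

$$\lambda_z:=\frac{\nu(\eta+z)}{\nu(\eta)}=\pi_\eta(R_z),\qquad m_{zz'}:=\frac{\nu(\eta+z+z')}{\nu(\eta)}=\pi_\eta(R_zR_{z'}).$$

Set $m_{zz'}=0$ when the indices agree. Since $w(X_i)\le W$, the bounds (2) and (3) give
$$R_z\le e^W\lambda_z,\qquad\sum_\xi\lambda_{(i,\xi)}\le e^W .$$

Given real numbers $u_z$, put $\psi_i=\sum_\xi u_{(i,\xi)}R_{(i,\xi)}$. By Cauchy–Schwarz, $\|\psi_i\|_\infty^2\le e^{3W}\sum_\xi\lambda_{(i,\xi)}u_{(i,\xi)}^2$. The sets $\partial X_i^+$ have at most $e^W$ vertices each. They are at mutual $\operatorname{dist}_{k-1}$-distance more than $2r_k-4\ge r$. Hence

$$\mathcal E^\eta\Big(\sum_i\psi_i\Big)=\sum_i\mathcal E^\eta(\psi_i)\le\Gamma e^{4W}\sum_z\lambda_zu_z^2 .\tag{5}$$

Split the indices uniformly at random into two sets $I,I'$, and write $\psi_I=\sum_{i\in I}\psi_i$. Apply Lemma 2.2 with $f=\psi_I$ and $\psi=\psi_{I'}$. The near term vanishes, so

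$$\sum_{i\ne j}\operatorname{Cov}_\eta(\psi_i,\psi_j)=4\,\mathbb E\operatorname{Cov}_\eta(\psi_I,\psi_{I'})\le2\delta\sum_i\mathcal E^\eta(\psi_i)\le\tfrac12\sum_z\lambda_zu_z^2 .\tag{6}$$

*Step 2: a Poincaré inequality for $\nu$.* For a function $\Phi$ of $\eta$, let $u_z(\eta)=\Phi(\eta+z)-\Phi(\eta)$. Consider the chain that moves from $\eta$ to $\eta+z$ at rate $\lambda_z$, and back at rate $1$. It is irreducible and reversible for $\nu$. Call its generator $\mathcal L$; its Dirichlet form is $\mathcal D(\Phi)=\mathbb E_\nu\sum_z\lambda_zu_z^2$.

Expand $(\mathcal L\Phi)^2$, and in each term containing backward moves change variables to the configuration reached after them. This gives

$$\begin{aligned}\|\mathcal L\Phi\|^2=\mathcal D(\Phi)+\mathbb E_\nu\sum_{z,z'}\Big[&\lambda_z\lambda_{z'}u_zu_{z'}-2m_{zz'}\,u_z\,u_{z'}(\eta+z)\\&+m_{zz'}\,u_z(\eta+z')\,u_{z'}(\eta+z)\Big].\end{aligned}$$

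The second difference $s_{zz'}=u_z(\eta+z')-u_z(\eta)$ is symmetric in $z,z'$. After symmetrizing, the bracket becomes
$$(\lambda_z\lambda_{z'}-m_{zz'})u_zu_{z'}+m_{zz'}s_{zz'}^2 .$$

In the first term, the pairs with a common index sum to a square for each index. The remaining pairs sum to $-\sum_{i\ne j}\operatorname{Cov}_\eta(\psi_i,\psi_j)$. By (6), $\|\mathcal L\Phi\|^2\ge\frac12\mathcal D(\Phi)$ for every $\Phi$. Therefore

$$\operatorname{Var}_\nu\Phi\le2\mathcal D(\Phi).\tag{7}$$

*Step 3: return to single-site energies.* Take $\Phi(\eta)=\pi_\eta(f)$, and let $h_i=f-\pi(f\mid\sigma_{V\setminus X_i^+})$. By Lemma 2.3 and the product property,
$$\pi(h_i^2)\le e^W\sum_{v\in X_i^+}\mathcal E_v(f).$$

Let $z=(i,\xi)$. On the spins outside $X_i^+$, the measure $\pi_{\eta+z}$ has density $R_z/\lambda_z$ with respect to $\pi_\eta$. Thus

$$u_z=\pi_{\eta+z}(h_i)-\pi_\eta(h_iR_z/\lambda_z)+\operatorname{Cov}_\eta(f,R_z)/\lambda_z .$$

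We square each of the three terms, multiply by $\lambda_z$, sum over $z$ and average over $\eta$. The first gives at most $\sum_i\pi(h_i^2)$, and the second at most $e^{3W}\sum_i\pi(h_i^2)$. For the third, duality, (5) and Lemma 2.2 give

$$\sum_z\frac{\operatorname{Cov}_\eta(f,R_z)^2}{\lambda_z}=\sup_{\sum\lambda_zy_z^2=1}\operatorname{Cov}_\eta\Big(f,\sum_zy_zR_z\Big)^2\le2\Gamma e^{4W}\big(\mathcal E^\eta_{\rm near}(f)+\delta^2\mathcal E^\eta(f)\big).$$

Here the near vertices are within $\operatorname{dist}_{k-1}$-distance $r_k$ of $X$, so they lie in $F_k$. So does $X^+$.

The average of $\mathcal E_v^\eta$ over $\eta$ is $\mathcal E_v$. Combining $\operatorname{Var}_\pi f=\mathbb E_\nu\operatorname{Var}_\eta f+\operatorname{Var}_\nu\Phi$ with (7), we obtain

$$\operatorname{Var}_\pi f\le(1+12\Gamma e^{4W}\delta^2)\sum_{v\notin P_k}c_v\mathcal E_v(f)+12(\Gamma^2+1)e^{4W}\sum_{v\in F_k\setminus P_{k+1}}\mathcal E_v(f).$$

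The first factor is at most $1+e^{-W}$. The total coefficient of a vertex of $F_k$ is at most $26e^{9W}\le e^{10W}$. This completes the induction. ∎

**Proof (Theorem 1.3).** If $H=\emptyset$, the claim is (A). Otherwise, suppose that $P_{k+1}\ne\emptyset$, and take $X$ and $T$ from Lemma 2.4. By sparsity and the hypothesis on $a$,

$$w(X)\le6\theta(a|T|+m)\le12000\,a\theta\ell\,w(X)+6\theta m\le\tfrac12w(X)+6\theta m .$$

Hence $W_k<12\theta m$. The process therefore ends, in a round $k$ with $W_k\le\max\{W_1,48\theta m\}$.

Applying sparsity to a single hub gives $\Delta<a+m$, so $W_1=24\theta\Delta\le24(1+\theta m)$. In the last round $P_{k+1}=\emptyset$, and Proposition 2.5 gives
$$\tau(\mu)\le e^{10W_k}\le e^{480(1+\theta m)}.\qquad∎$$

### 2.5 Colorings under Boundary Conditions

We state the result of Mizgerd that we use. Take a graph in which some vertices are *marked*, with a uniform proper coloring. For a pair $\alpha$ of colors, condition on the set of vertices colored from $\alpha$ and on all other colors. The components of that set then carry independent uniform signs. So $f$ has Fourier coefficients $\hat f_\alpha(S)$, indexed by sets $S$ of components.

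Call a component an *unmarked tree* if it is a tree with no marked vertex. If $S$ contains one, let $T_S$ be a smallest one, with ties broken in a fixed order. Let $L_\alpha$ multiply the character of $S$ by $1/|T_S|$, and by $0$ if $S$ contains no unmarked tree. Sums over $S$ omit the latter sets.

**Three-color inequality** [18, Lemma 2.2]. *For uniform proper $3$-colorings of any $3$-colorable graph, with any set of marks,*

$$\Big\|\sum_\alpha L_\alpha f\Big\|^2\ge\mathbb E\sum_{\alpha,S}\frac{|T_S|+2-|\partial T_S|}{2|T_S|^2}\,\hat f_\alpha(S)^2,$$

*where $\partial T$ is the set of edges leaving $T$.*

**Proposition 2.6.** *For every $\varepsilon\in(0,1]$ there is $\Delta_0$ with the following property. Let $\Delta\ge\Delta_0$ and $(1+\varepsilon)\Delta\le q\le3\Delta$. Then on any set of vertices of degree at most $\Delta$, under any boundary condition, uniform $q$-colorings have relaxation time at most $2(8/\varepsilon)^{4/\varepsilon}$.*

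**Proof.** Throughout, the single-site sampler is irreducible because $q\ge\Delta+2$. Also $\varrho_{uv}\le1/(q-\Delta)$.

*Step 1: sums of single-site functions.* Represent the boundary condition by marked leaves. We follow the proof of [18, Theorem 2.1], retaining the marks.

Let $L=\sum_\alpha L_\alpha$, and for a triple $\Theta$ of colors let $L_\Theta=\sum_{\alpha\subset\Theta}L_\alpha$. The operators of disjoint pairs commute and are positive semidefinite, so
$$L^2\succeq\sum_\Theta L_\Theta^2-(q-3)\sum_\alpha L_\alpha^2 .$$

Apply the three-color inequality to the subgraph colored from each $\Theta$. With $T=T_S$, the resulting coefficient of $\hat f_\alpha(S)^2$ is

$$\frac{(q-2)(|T|+2)-|\partial T|-2(q-3)}{2|T|^2}=\frac{\sum_{v\in T}(q-d_v)}{2|T|^2}\ge\frac{q-\Delta}{2|T|}.$$

Thus $L^2\succeq\frac{q-\Delta}2L$. The operator $L$ preserves the colors of the marked vertices and includes all single-site moves. So the conditional measure $\pi$ satisfies $\operatorname{Var}_\pi f\le\frac2{q-\Delta}\langle f,Lf\rangle$.

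Now let $f=\sum_vf_v(\sigma_v)$, with each $f_v$ centered, and let $\alpha=\{s,t\}$. Only single components have nonzero coefficients, and
$$\hat f_\alpha(\{T\})^2/|T|\le\tfrac14\sum_{v\in T}(f_v(s)-f_v(t))^2 .$$

By symmetry of the sign, $v$ lies in an unmarked $\alpha$-tree with probability at most $2\min\{\pi(\sigma_v=s),\pi(\sigma_v=t)\}$. Summing over $\alpha$ gives $\langle f,Lf\rangle\le q\sum_v\operatorname{Var}f_v$. Hence $\operatorname{Var}f\le(4/\varepsilon)\sum_v\operatorname{Var}f_v$. By duality, under every boundary condition and for every $f$,

$$\sum_v\operatorname{Var}\big(\pi(f\mid\sigma_v)\big)\le(4/\varepsilon)\operatorname{Var}_\pi f.\tag{8}$$

*Step 2: random pinning.* This is the usual local-to-global argument [1, 8]. Let $S$ contain each free vertex independently with probability $p$. Put
$$\operatorname{Var}_Sf=\|f-\pi(f\mid\sigma_{V\setminus S})\|^2,\qquad \mathcal V(p)=\mathbb E\operatorname{Var}_Sf .$$

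Differentiating in $p$ and applying (8) on $S$ gives $p\mathcal V'(p)\le(4/\varepsilon)\mathcal V(p)$. We take $p=\varepsilon/8$ and obtain
$$\operatorname{Var}_\pi f\le(8/\varepsilon)^{4/\varepsilon}\,\mathbb E\operatorname{Var}_Sf.\tag{9}$$

*Step 3: crowded vertices.* Let $\tau^*<\infty$ be the largest relaxation time over all admissible sets and boundary conditions in the given graph. Let $O$ be the set of vertices of $S$ with more than $\varepsilon\Delta/4$ neighbors in $S$. A given vertex lies in $O$ with probability at most $e^{-\varepsilon\Delta/24}$.

On $S'=S\setminus O$, criterion (1) holds with $\kappa=1/4$. With $\Phi=\pi(f\mid\sigma_{V\setminus S'})$, it follows that

$$\operatorname{Var}_Sf=\operatorname{Var}_{S'}f+\operatorname{Var}_S\Phi\le\tfrac43\sum_u\mathcal E_u(f)+\tau^*\sum_{v\in O}\mathcal E_v(\Phi).\tag{10}$$

Let $\xi$ denote the colors outside $S'$, and let $I_{v,c}$ be the indicator that no neighbor of $v$ in $S'$ has color $c$. Then
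$$\pi_\xi(I_{v,c})\ge(1-1/(\varepsilon\Delta))^\Delta\ge e^{-2/\varepsilon}.$$

Suppose $\xi'$ is obtained from $\xi$ by recoloring $v$ with $c$. Then $\pi_\xi(\cdot\mid I_{v,c}=1)$ and $\pi_{\xi'}(\cdot\mid I_{v,\xi_v}=1)$ are the same measure on $S'$, and $\pi(\xi)\pi_\xi(I_{v,c})=\pi(\xi')\pi_{\xi'}(I_{v,\xi_v})$. Comparing $\Phi(\xi)$ with $\Phi(\xi')$ through this measure, as in Lemma 2.3, gives

$$\mathcal E_v(\Phi)\le3q\,\mathcal E_v(f)+3e^{2/\varepsilon}\,\mathbb E_\xi\sum_c\operatorname{Cov}_\xi(f,I_{v,c})^2 .$$

Apply Lemma 2.2 to $\pi_\xi$ with $F=\emptyset$, $c_u=4/3$, $\ell=\sqrt2$ and $r=\sqrt\Delta$. If $\sum_{v\in O,c}y_{v,c}^2=1$, then $\psi=\sum y_{v,c}I_{v,c}$ has energy at most $\frac43q\Delta^2$. By duality,

$$\sum_{v\in O}\mathcal E_v(\Phi)\le C_\varepsilon\Delta^3\sum_u\Big(\mathbf 1\{\operatorname{dist}(u,O)\le r+1\}+e^{-r/\sqrt2}\Big)\mathcal E_u(f).$$

The indicator has mean at most $\Delta^{r+2}e^{-\varepsilon\Delta/24}$. So the expectation over $S$ of the right side is $o(1)\sum_u\mathcal E_u(f)$ as $\Delta\to\infty$, uniformly in the graph.

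Together with (9) and (10), this gives $\tau^*\le(8/\varepsilon)^{4/\varepsilon}\big(\frac43+o(1)\tau^*\big)$. The proposition follows. ∎

**Proof (Theorem 1.4).** Increasing $\Delta$ preserves sparsity, so we may assume $q=(1+\varepsilon)\Delta$. Then $\beta=2/(\varepsilon\Delta)$, and (A) holds with $\tau=\tau(\varepsilon)$ by Proposition 2.6.

On a $(q-2)$-degenerate graph the sampler is irreducible [9]. The measure $\mu_B$ is uniform on $N\le q^{|B|}$ colorings, and every transition has rate at least $1/q$. Joining pairs of colorings by paths gives $\tau(\mu_B)\le qN^2\le q^{3|B|}$.

Thus (B) holds with $\theta=C_\varepsilon\log\Delta/\Delta$, and Theorem 1.3 applies. ∎

### 2.6 Random Graphs and the Remaining Applications

**Lemma 2.7.** *Let $d\ge3$ and $\varepsilon\in(0,1]$. With probability at least $1-1/n$, a random graph of expected degree at most $d$ is*
$$\big((1+\varepsilon)d,\ 16\varepsilon^{-2}\log(30d),\ 32\varepsilon^{-2}\log n\big)\text{-sparse}.$$

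**Proof.** Fix a tree $\mathcal T$ on $k$ of the vertices and a subset $S$ of its vertex set. Put

$$x=\max\{(1+\varepsilon)d|S|,\ 16\varepsilon^{-2}(k\log(30d)+2\log n)\}.$$

If sparsity fails, then for some such pair the edges of $\mathcal T$ are present and $\operatorname{vol}(S)\ge x$.

Let $Y$ be the contribution to $\operatorname{vol}(S)$ of the edges outside $\mathcal T$. It is independent of the edges of $\mathcal T$, and it is a sum of independent indicators with coefficients $1$ or $2$. Its mean is at most $x/(1+\varepsilon)$. For $t=\varepsilon/4$ we have $\mathbb Ee^{tY}\le\exp(t(1+2t)\mathbb EY)$, so

$$\mathbb P(Y\ge x-2k)\le e^{k/2-\varepsilon^2x/16}\le e^{k/2}(30d)^{-k}n^{-2}.$$

There are at most $4^k$ rooted plane trees on $k$ vertices. Hence the expected number of $k$-vertex subtrees of $G$ is at most $n(4d)^k$. Summing over $\mathcal T$, $S$ and $k$, the failure probability is at most $n^{-1}\sum_{k\ge1}(8\sqrt e/30)^k\le1/n$. ∎

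**Proof (Theorem 1.5).** In case 3, first increase $d$ to $q/(1+\varepsilon)$. Apply Lemma 2.7 with $\varepsilon/3$, so that
$$\Delta=(1+\varepsilon/3)d,\qquad a=O_\varepsilon(\log d),\qquad m=O_\varepsilon(\log n).$$
Case 3 now follows from Theorem 1.4.

In cases 1 and 2 we have $\beta=O(1/d)$. It suffices to verify (A) with $\tau=O_\varepsilon(1)$ and (B) with $\theta=O_\varepsilon(\log d/d)$.

For the Ising model $\varrho_{uv}\le\tanh|J_{uv}|$, so (1) gives $\tau\le2/\varepsilon$. Assumption (B) is automatic.

For the hard-core model we use the theorem of Chen, Feng, Yin and Zhang [7]. It states that on graphs of maximum degree at most $D\ge3$, if $\lambda\le(1-\delta)\lambda_c(D)$, then the relaxation time is at most a constant depending only on $\delta$. Here $\lambda_c(D)=(D-1)^{D-1}/(D-2)^D\ge e/D$. A boundary condition only deletes vertices, so (A) follows.

For (B), note that $\lambda\le1$. With probability at least $4^{-|B|}$, the updates in a unit time interval empty $B$ whatever the initial state. Hence $\tau(\mu_B)\le4^{|B|}$.

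It remains to prove the statement about degeneracy. A defect $B$ lies in a connected set of size at most $3|B|$. Sparsity therefore gives $|B|\le s_0:=2m/\Delta$ for large $d$.

A connected subgraph of minimum degree at least $q-1$ consists of hubs, so it lies in a defect. It has $s\le s_0$ vertices and, for large $d$, at least $s+j$ edges, where $j=\lceil3/\gamma\rceil$. For large $d$ we also have $(4d)^{s_0}\le n$. The expected number of trees on at most $s_0$ vertices with $j$ further edges is therefore at most
$$\sum_{s\le s_0}n(4d)^s(s^2n^{-\gamma})^j=o(1).\qquad∎$$

**Proof (Theorem 1.6).** Eldan, Koehler and Zeitouni [12] proved that the measure proportional to $\exp(\frac12\langle\sigma,J\sigma\rangle+\langle h,\sigma\rangle)$ has relaxation time at most $1/(1-\|J\|)$ whenever $0\preceq J\prec I$, for every $h$.

Adding a multiple of the identity to $J$ does not change the measure. A boundary condition changes $h$ and replaces $J$ by a principal submatrix, whose spectrum lies in the same interval. So (A) holds with $\tau=1/\varepsilon$, and (B) is automatic.

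We may take $\beta$ and $\theta$ to be $O_{K,\varepsilon}(\Delta^{-1/2})$. Then $\theta\sqrt{1+\tau\beta\Delta}=O_{K,\varepsilon}(\Delta^{-1/4})$, and Theorem 1.3 applies. ∎

The discrete Bochner method used in Lemma 2.1 and Proposition 2.5 is developed further in [5]. The perturbation fact of Section 1.2 is due to Holley and Stroock [15].
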